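\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\pa{\partial}
\def\om{\omega}
\def\Om{\Omega}
\def\vt{\vartheta}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\fg{\mathfrak{g}}
\def\fb{\mathfrak{b}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\fq{\mathfrak{q}}
\def\fsp{\mathfrak{sp}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\tR{\widetilde{R}}
\def\tS{\widetilde{S}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The Classification of Symplectic Cohomologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
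We determine all finite-dimensional cohomologies that can be formed from natural linear differential operators on symplectic manifolds. The operators may have any order and act on any natural bundles of finite rank. These cohomologies are exactly the de Rham cohomologies twisted by a square-zero matrix of polynomials in the symplectic form and the Pontryagin forms. Hence each has a Hodge theory on manifolds with boundary, and each depends only on the cohomology class of the symplectic form. We also treat all natural elliptic boundary value problems. When the boundary is connected, they detect exactly one further invariant, the volume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A symplectic form $\om$ on a manifold $M^{2n}$ brings with it linear differential operators other than $d$. Examples are $d^{\Lambda}$, the two components of
$$d=\pa_+ +\om\wedge\pa_-,$$
and the second-order operator $\pa_+\pa_-$. From them Tseng and Yau built several finite-dimensional cohomologies \cite{TY1,TY2}, to which Tsai, Tseng and Yau added the filtered cohomologies \cite{TTY}. Tseng and Wang \cite{TW1,TW2} developed the Hodge theory of the primitive cohomologies on manifolds with boundary. Behind this work lies the hope, expressed at the start of \cite{TW1}, that intrinsically symplectic elliptic operators will produce new invariants.

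The cohomologies just listed were found and analyzed one at a time. They use differential forms and operators of order at most two. One could equally use arbitrary tensors, jets of tensors, operators of high order, and many kinds of boundary conditions. This raises two questions. Which finite-dimensional cohomologies can be built from a symplectic form alone? And how much of the symplectic structure can they detect?

We answer both. Let $A$ and $B$ be linear differential operators between natural vector bundles which commute with all local symplectomorphisms and satisfy $BA=0$. Suppose that $\ker B/\im A$ is finite-dimensional on a single non-empty symplectic manifold, as happens whenever the pair is elliptic. Consider the graded ring
\begin{equation}\label{ring}
R=\RR[w,p_1,\dots,p_n]/(w^{n+1}),\qquad \deg w=2,\quad \deg p_i=4i.
\end{equation}
Our main result, Theorem \ref{main}, gives a finite-dimensional graded vector space $K$ and a matrix $\delta\in R\otimes\End K$ with $\delta^2=0$ such that, on every symplectic $2n$-manifold,
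\begin{equation}\label{answer}
\frac{\ker B}{\im A}\;\cong\;H^0\bigl(\Om^*(M)\otimes K,\ d+\delta(\om,p_1,\dots,p_n)\bigr).
\end{equation}
On the right, the $p_i$ are Pontryagin forms of $M$. Conversely, every such pair $(K,\delta)$ arises from natural operators. Table \ref{t1} lists some cases.

\begin{table}[t]
\caption{Examples of the data $(K,\delta)$, up to a shift of degree.}\label{t1}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|l}
Cohomology & Basis of $K$ & $\delta$\\ \hline
de Rham & $e$ & $0$\\
primitive \cite{TY2} & $e,f$ & $e\mapsto wf$\\
filtered \cite{TTY} & $e,f$ & $e\mapsto w^{j}f$\\
Pontryagin type & $e,f$ & $e\mapsto (p_1-c\,w^2)f$, $\ c\in\RR$\\
secondary type & $e,f,g$ & $e\mapsto w^{j}f$, $\ f\mapsto w^{n+1-j}g$\\ \hline
\end{tabular}
\end{table}

It follows that no cohomology of this kind distinguishes two cohomologous symplectic forms. The forms need not be deformation equivalent, and they need not have the same Chern classes. Natural products do not distinguish them either (Theorem \ref{products}).

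Boundary conditions could in principle see much more, since $\pa M$ carries the characteristic foliation of $\om$. We show that they see very little of it. On a compact connected manifold with connected boundary, the cohomology of every natural elliptic boundary value problem is determined by $[\om]$ and the volume (Theorem \ref{bdry}). An example shows that the volume cannot be omitted. Table \ref{t2} summarizes these results.

\begin{table}[t]
\caption{What determines a finite-dimensional natural theory on a given smooth manifold.}\label{t2}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Theory & Determined by & Reference\\ \hline
cohomology & $[\om]$ & Corollary \ref{class}\\
$A_\infty$-algebra & $[\om]$ & Theorem \ref{products}\\
boundary problem, $\pa M$ connected & $[\om]$ and $\int_M\om^n$ & Theorem \ref{bdry}\\ \hline
\end{tabular}
\end{table}

The closest earlier result is due to Tanaka and Tseng \cite{TT}. They identified the filtered complexes, with their products, with the mapping cones of the powers of $\om$. For the primitive complex see also \cite{BEGN,E}. Tseng and Wang \cite{TW2} expressed the absolute and relative primitive cohomologies through Lefschetz maps. These theorems concern particular complexes. Individual natural operators between tensor bundles were classified by Rudakov \cite{R}; see also \cite{KT}. We do not use that classification, which does not cover the bundles of higher order allowed here. The complexes of \cite{CS,ES} require special connections and so belong to a different setting.

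The proof combines several classical tools. Because the symplectic group is transitive on non-zero covectors, global finiteness forces finiteness on formal power series. The formal geometry of Gelfand and Kazhdan \cite{GK} and homological perturbation then replace the given operators by $d+\theta$. Here $\theta$ is a finite matrix of cochains on the Lie algebra of formal Hamiltonian vector fields. This Lie algebra has exotic cohomology classes \cite{GKF,KM}, but none of them lies in the range of degrees that a $2n$-manifold can see.

Section 2 collects definitions and algebraic lemmas. Section 3 carries out the reduction to a twisted de Rham complex. Section 4 proves the classification and derives the Hodge theory and the result on products. Boundary value problems are treated in Section 5, and Section 6 discusses the scope of the results. The Lie algebra cohomology is computed in the Appendix.

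\section{Preliminaries}

Manifolds may be non-compact and may have boundary, and sections are smooth up to the boundary. When charts are needed at a boundary point, we extend $(M,\om)$ by a collar. We write $V=\RR^{2n}$ with coordinates $(x,y,z)$, where $z\in\RR^{2n-2}$ and $\om=dx\wedge dy+\om_z$. Put $Sp=Sp(2n,\RR)$, and let $Sp'=Sp(2n-2,\RR)$ act on $z$.

\subsection{Natural bundles and operators}
Let $G_r$ be the group of $r$-jets at $0$ of symplectomorphisms of $V$ fixing $0$, and let $G$ be the inverse limit of these groups. The $r$-jets of Darboux charts form a principal $G_r$-bundle over any symplectic $2n$-manifold.

\begin{definition}
A natural bundle is the vector bundle associated with a finite-dimensional smooth real representation of some $G_r$. A natural operator is a linear differential operator between natural bundles, defined on all symplectic $2n$-manifolds and commuting with symplectic embeddings. A symplectic cohomology is a quotient
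$$H_{A,B}(M,\om)=\ker B/\im A,\qquad \Gamma(E^{-1})\xrightarrow{\ A\ }\Gamma(E^0)\xrightarrow{\ B\ }\Gamma(E^1),$$
where $A$ and $B$ are natural and $BA=0$.
\end{definition}

All the cohomologies of \cite{TY1,TY2,TTY} have this form. For example, $H_{d+d^\Lambda}$ corresponds to $A=dd^\Lambda$ and $B=(d,d^\Lambda)$.

In a Darboux chart, translations trivialize a natural bundle, and a natural operator $A$ has constant coefficients. Its full symbol $A(\xi)$, $\xi\in\CC^{2n}$, is obtained by replacing $\pa_j$ with $\xi_j$. It is $Sp$-equivariant. We write $\widehat E$ for the space of formal power series sections of $E$ at $0\in V$, with its inverse limit topology.

\subsection{Twisted complexes}
An \emph{algebra} will mean a non-negatively graded commutative differential algebra over $\RR$. Let $\cA$ be an algebra and $K$ a finite-dimensional graded vector space. A \emph{twisting} is an element $\delta\in\cA^{\ge2}\otimes\End K$ of total degree one with $d\delta+\delta^2=0$. It defines a complex $(\cA\otimes K,d+\delta)$.

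A twisting strictly lowers the degree in $K$. Filtering by that degree, we see that a quasi-isomorphism of algebras induces a quasi-isomorphism of twisted complexes.

Twistings are the Maurer--Cartan elements of $\cA\otimes\fn$, where $\fn$ consists of the endomorphisms of negative degree. Gauge equivalent twistings give isomorphic complexes. The next two lemmas are standard (see \cite{GM} and \cite{Su}).

\begin{lemma}\label{lift}
Let $\fn=\fn_1\supset\fn_2\supset\cdots$ be a complete filtered graded Lie algebra with $[\fn,\fn_j]\subset\fn_{j+1}$ and $\dim\fn_j/\fn_{j+1}<\infty$. Let $f:\cA\to\cA'$ be a quasi-isomorphism. Then each Maurer--Cartan element $\theta$ of $\cA'\widehat\otimes\fn$ is gauge equivalent to $f(\delta)$ for a Maurer--Cartan element $\delta$ of $\cA\widehat\otimes\fn$.
\end{lemma}

\begin{proof}
Suppose that $\theta\equiv f(\delta)$ and $c=d\delta+\frac12[\delta,\delta]\equiv0$ modulo $\fn_j$. Modulo $\fn_{j+1}$ we then have $dc\equiv0$ and $f(c)\equiv d(f(\delta)-\theta)$. As $f$ is a quasi-isomorphism, there are $a\in\cA\otimes\fn_j$ and $u\in\cA'\otimes\fn_j$ with
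$$da\equiv-c,\qquad \theta-f(\delta+a)\equiv du.$$
Replace $\delta$ by $\delta+a$. Replace $\theta$ by its transform under $\exp u$, which is congruent to $\theta-du$. The hypothesis now holds for $j+1$, and the process converges by completeness.
\end{proof}

Call a homomorphism an \emph{$N$-equivalence} if it is bijective on $H^i$ for $i\le N$ and injective on $H^{N+1}$.

\begin{lemma}\label{cells}
Let $f:\cA\to\cA'$ be an $N$-equivalence, with $N\ge1$ and $\cA^0=\RR$. Then $f$ extends to a quasi-isomorphism from an algebra obtained from $\cA$ by freely adjoining generators of degrees greater than $N$.
\end{lemma}

\begin{proof}
Adjoin closed generators of degree $N+1$ that map to a basis of the cokernel on $H^{N+1}$. Next adjoin generators of degree $N+1$ whose differentials represent a basis of the kernel on $H^{N+2}$. This second step creates no cocycles of degree $N+1$. After repeating it countably often we have an $(N+1)$-equivalence. Now iterate.
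\end{proof}

\subsection{Formal geometry}\label{formal}
We recall the construction of \cite{GK,BR}. Let $\fg=\RR[[x,y,z]]/\RR$ be the Lie algebra of formal Hamiltonian vector fields. Its linear Hamiltonians form the translation algebra $V$, and its quadratic ones form $\fsp$. Let $C=C^*(\fg,\fsp)$ be the algebra of continuous relative cochains.

A \emph{formal frame} on $M$ is a reduction $P\to M$ to $Sp$ of the principal $G$-bundle of infinite jets of Darboux charts. Since $G/Sp$ is a tower of affine spaces, formal frames exist, and one given over $\pa M$ extends to $M$. The variation of the chart defines an equivariant form $\vt\in\Om^1(P;\fg)$ with
$$d\vt+\tfrac12[\vt,\vt]=0.$$
Its $V$-component is the soldering form and its $\fsp$-component is a connection on $TM$. Evaluating cochains on $\vt$ gives a homomorphism $\gamma:C\to\Om^*(M)$.

The space $\widehat E$ is a $(\fg,Sp)$-module, and natural operators induce continuous module maps. By a \emph{module} we shall mean a closed submodule of some $\widehat E$, or the quotient of $\widehat E$ by one. For a module $N$, let $\Om^*(M;N)$ be the complex of basic $N$-valued forms on $P$, with differential $d+\vt$. When $N=\widehat E$ this is the Spencer complex of the infinite jet bundle of $E$ \cite{Spe}.

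\begin{lemma}\label{spencer}
Taking infinite jets gives a quasi-isomorphism $\Gamma(M,E)\to\Om^*(M;\widehat E)$.
\end{lemma}

\begin{proof}
In a chart with coordinates $v$, the complex consists of forms $u(v,t)$ that are smooth in $v$ and formal in a second copy $t$ of the coordinates. The differential is $d_v-\sum dv^j\,\pa/\pa t^j$. Its kernel in degree zero consists of Taylor expansions of sections. The second term of the differential is exact in positive degrees by the formal Poincar\'e lemma, so a closed form of positive degree has a primitive, found order by order in $t$. This also works at boundary points. We thus have a resolution of a fine sheaf by fine sheaves.
\end{proof}

The symplectic form on $V$ defines a cocycle $w\in C^2$ with $w^{n+1}=0$. The Pontryagin polynomials in the curvature of the projection $\fg\to\fsp$ define cocycles $p_i\in C^{4i}$. We obtain a homomorphism $R\to C$, where $R$ is the ring \eqref{ring} with zero differential. The map $\gamma$ sends $w$ to $\om$ and $p_i$ to a Pontryagin form of $M$.

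For the boundary, let $\fb\subset\fg$ consist of the fields tangent to $\{y=0\}$. Their Hamiltonians form the space
\begin{equation}\label{bham}
\RR[[z]]\oplus y\,\RR[[x,y,z]].
\end{equation}
Put $C_\pa=C^*(\fb,\fsp')$. The restriction $C\to C_\pa$ sends $w^n$ to zero.

\begin{prop}\label{GF}
The map $R\to C$ is a $(2n+1)$-equivalence. The map $R/(w^n)\to C_\pa$ is a $(2n-1)$-equivalence.
\end{prop}

The proof is in the Appendix. Using Lemma \ref{cells}, we fix a quasi-isomorphism $\tR\to C$, where $\tR$ is obtained from $R$ by adjoining generators of degree at least $2n+2$.

\begin{lemma}\label{homotopy}
Let $\varphi_0,\varphi_1:\tR\to\Om^*(M)$ be homomorphisms with $\varphi_1(r)-\varphi_0(r)=d\beta_r$ for $r=w,p_1,\dots,p_n$. Then there is a homomorphism $\Phi:\tR\to\Om^*(M\times[0,1])$ restricting to $\varphi_0$ and $\varphi_1$ at the ends, with $\Phi(r)=\varphi_0(r)+d(t\beta_r)$ for these $r$.
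\end{lemma}

\begin{proof}
Send the adjoined generators to zero, as $\varphi_0$ and $\varphi_1$ necessarily do. All relations to be checked have degree at least $2n+2$, and $M\times[0,1]$ has dimension $2n+1$.
\end{proof}

\section{Natural complexes}

\subsection{Finiteness}
We first show that finite-dimensionality is an algebraic condition.

\begin{prop}\label{dichotomy}
For natural operators $A,B$ with $BA=0$, one of the following holds:
\begin{itemize}
\item[(i)] $\ker B(\xi)=\im A(\xi)$ for every $\xi\ne0$ in $\CC^{2n}$, and the sequence $\widehat E^{-1}\to\widehat E^0\to\widehat E^1$ has finite-dimensional cohomology at $\widehat E^0$;
\item[(ii)] $\ker B(\xi)\neq\im A(\xi)$ for every $\xi$, and on each non-empty $M$ there is an infinite-dimensional subspace of $\ker B$, made of sections supported in an interior ball, that meets $\im A$ only in $0$.
\end{itemize}
\end{prop}

\begin{proof}
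The set
$$Z=\{\xi:\rk A(\xi)+\rk B(\xi)<\rk E^0\}$$
is Zariski closed and $Sp$-invariant. So it is invariant under $Sp(2n,\CC)$, which is transitive on $\CC^{2n}\setminus\{0\}$. Hence $Z\subset\{0\}$ or $Z=\CC^{2n}$.

Suppose $Z\subset\{0\}$. The continuous dual of the formal sequence is the sequence of free $\RR[\xi]$-modules given by the transposed symbols. Its middle homology is finitely generated and supported in $Z$, and is therefore finite-dimensional.

Suppose $Z=\CC^{2n}$. Then the symbol sequence is not exact over the field $\RR(\xi)$. Clearing denominators, we find a polynomial column $U$ and a polynomial row $L$ with
$$BU=0,\qquad LA=0,\qquad q=LU\ne0.$$
For a function $\phi$ with compact support in a Darboux ball, $U(\pa)\phi$ lies in $\ker B$. If it equals $Av$, then $q(\pa)\phi=L(\pa)Av=0$ on the ball, and the Fourier transform gives $\phi=0$.
\end{proof}

A pair $(A,B)$ need not come as part of a longer complex. The next lemma supplies one.

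\begin{lemma}\label{resolve}
For each natural operator $A$ on $\Gamma(E)$ there is a natural operator $A'$ with values in $\Gamma(E)$ such that $AA'=0$ and $(A',A)$ satisfies {\rm(i)}.
\end{lemma}

\begin{proof}
Consider the differential operators $Q:C^\infty(M)\to\Gamma(E)$ of order at most $r$, with $C^\infty(M)$ acting by precomposition. They are the sections of a natural bundle. In a chart they have the unique form
$$Q\phi=\sum_{|\alpha|\le r}\pa^\alpha(u_\alpha\phi).$$
The equation $AQ=0$ says that at each point the polynomial $U(\xi)=\sum\xi^\alpha u_\alpha$ satisfies $A(\xi)U(\xi)=0$. It therefore defines a natural subbundle.

On this subbundle put $A'Q=Q(1)=\sum\pa^\alpha u_\alpha$. Then $A'$ is natural, $AA'=0$, and $A'(\xi)$ is the evaluation $U\mapsto U(\xi)$. For large $r$, the polynomials $U$ span the kernel of $A$ over $\RR(\xi)$. The symbol sequence is then exact for generic $\xi$, which excludes (ii).
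\end{proof}

\subsection{Reduction to a twisted de Rham complex}

\begin{prop}\label{reduce}
Let $(N^\bullet,D)$ be a bounded complex of modules whose cohomology $K$ is finite-dimensional. There is a twisting $\theta\in C\otimes\End K$ such that, for every $M$ with a formal frame, the total complex of $\Om^*(M;N^\bullet)$ is chain homotopy equivalent to $(\Om^*(M)\otimes K,d+\gamma(\theta))$.
\end{prop}

\begin{proof}
The action of $\fg$ on $K$ is continuous, so its kernel is an ideal containing all Hamiltonians that vanish to sufficiently high order. Taking brackets with translations shows that this ideal is $\fg$. The connected group $Sp$ then acts trivially as well.

The continuous dual of $N^\bullet$ is a complex of locally finite, hence semisimple, $Sp$-modules. Splitting it, we obtain continuous $Sp$-equivariant chain maps $i:K\to N^\bullet$ and $\pi:N^\bullet\to K$, and a continuous equivariant homotopy $h$, with
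$$\pi i=1,\quad 1-i\pi=Dh+hD,\quad h^2=0,\quad hi=0,\quad \pi h=0.$$
Extend them to forms with the usual signs, and regard $d+\vt$ as a perturbation of $D$. We apply the homological perturbation lemma (see \cite{Cr}). Its series are finite, because $h$ lowers the degree in the bounded complex $N^\bullet$. Since $d$ commutes up to sign with $i$, $\pi$ and $h$, the last three identities remove all terms containing both $d$ and $h$. The lemma therefore gives mutually inverse homotopy equivalences $I$, $\Pi$ and a homotopy $H$,
\begin{equation}\label{hpl}
I=(1+h\vt)^{-1}i,\qquad \Pi=\pi(1+\vt h)^{-1},\qquad H=(1+h\vt)^{-1}h,
\end{equation}
where the differential on $\Om^*(M)\otimes K$ is $d+\pi\vt I$.

The same formulas apply to the complex $C^*(\fg,\fsp;N^\bullet)$ of continuous cochains, with $\vt$ the identity map of $\fg$. There they produce $\theta=\pi\vt I\in C\otimes\End K$ with $d\theta+\theta^2=0$, and $\gamma$ carries this element to the corresponding one on $M$. The component of $\theta$ of cochain degree one is $\pi\vt i$. This is the action of $\fg$ on $K$, so it vanishes and $\theta$ is a twisting.
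\end{proof}

\section{Symplectic cohomology}

\subsection{The classification}
Let $\delta\in R\otimes\End K$ be a twisting, so that $\delta^2=0$. Given a $2n$-manifold $M$ and a class $a\in H^2(M;\RR)$, substitute into $\delta$ closed forms representing $a$ and the Pontryagin classes. We write
$$H^*_\delta(M,a)=H^*(\Om^*(M)\otimes K,\,d+\delta).$$
Up to isomorphism this does not depend on the representatives. Indeed, Lemma \ref{homotopy} joins two choices by a twisted complex on $M\times[0,1]$, and restriction to either end is a quasi-isomorphism. The filtration by degree in $K$ shows that $H^*_\delta(M,a)$ is finite-dimensional for compact $M$.

\begin{thm}[Classification of symplectic cohomologies]\label{main}\
\begin{itemize}
\item[(a)] Suppose that $H_{A,B}$ is finite-dimensional on one non-empty symplectic $2n$-manifold. Then there is a twisting $\delta\in R\otimes\End K$ such that
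$$H_{A,B}(M,\om)\cong H^0_\delta(M,[\om])$$
for every symplectic $2n$-manifold $(M,\om)$.
\item[(b)] For every twisting $\delta\in R\otimes\End K$ there is a bounded complex of natural operators whose cohomology on each $(M,\om)$ is $H^*_\delta(M,[\om])$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The pair $(A,B)$ satisfies (i) of Proposition \ref{dichotomy}. Using Lemma \ref{resolve} repeatedly, extend it to a natural complex
$$E^{-2n-2}\to\cdots\to E^{-1}\to E^0\to E^1$$
in which all consecutive pairs of operators satisfy (i). By Lemma \ref{spencer}, $H_{A,B}(M,\om)$ is the cohomology of $\Om^*(M;\widehat E^\bullet)$ in total degree zero.

Replace $\widehat E^1$ by the image of $B$, which is closed because these spaces are linearly compact. Replace $\widehat E^{-2n-2}$ by its quotient by the kernel of the differential. The first change does not alter the cocycles of degree zero, and the second affects only total degrees at most $-2$. The new complex of modules has finite-dimensional cohomology $K$, lying in degrees $-2n-1,\dots,0$. Proposition \ref{reduce} gives
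$$H_{A,B}(M,\om)\cong H^0(\Om^*(M)\otimes K,\,d+\gamma(\theta)).$$
The subcomplex $\Om^*(M)\otimes K^{-2n-1}$ lies in negative total degrees, so we may divide by it. We can thus assume that $K$ lies in degrees $-2n,\dots,0$.

By Lemma \ref{lift}, $\theta$ is gauge equivalent to the image of a twisting $\delta\in\tR\otimes\End K$. The entries of $\delta$ have degree at most $2n+1$, so they belong to $R$. Neither $\delta$ nor the gauge transformation depends on $M$. Applying $\gamma$ proves (a).

(b) Pontryagin forms depend on a connection, so we work with all connections at once. Let $\mathcal Q\to M$ be the affine bundle whose sections are the connections on $TM$ preserving $\om$. Give weight one to the affine fiber coordinates of $\mathcal Q$ and to their differentials. Let $\cF_r$ be the space of forms on $\mathcal Q$ that are polynomial along the fibers and have weight at most $r$. A change of chart acts affinely on the fibers and so preserves $\cF_r$. Hence $\cF_r$ is the space of sections of a natural bundle on $M$, and $d$ acts on it as a natural operator.

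For $r>0$, the complex $\cF_r/\cF_{r-1}$ consists of the forms of weight exactly $r$ on the vector bundle underlying $\mathcal Q$. It is acyclic by Cartan's formula for the Euler field. So each inclusion $\Om^*(M)=\cF_0\subset\cF_r$ is a quasi-isomorphism. The same is then true of its left inverse $\nabla^*:\cF_r\to\Om^*(M)$, for any section $\nabla$ of $\mathcal Q$.

The pullback of $TM$ to $\mathcal Q$ has a tautological connection, with Pontryagin forms $p_i\in\cF_{4i}$. Substituting these forms and $\om$ maps the degree $j$ part of $R$ into $\cF_j$. An entry of $\delta$ from $K^k$ to $K^{k-s}$ has degree $s+1\le2s$. For large $r$, therefore, $d+\delta$ makes
$$\bigoplus_k\cF_{r-2k}\otimes K^k$$
a natural complex. Filtering by $k$, we see that $\nabla^*$ is a quasi-isomorphism from this complex to $(\Om^*(M)\otimes K,d+\delta)$.
\end{proof}

\begin{cor}\label{class}
A symplectic cohomology is either infinite-dimensional on every non-empty manifold or finite-dimensional on every compact one. In the second case,
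$$H_{A,B}(M,\om_0)\cong H_{A,B}(M,\om_1)\quad\text{whenever}\quad[\om_0]=[\om_1].$$
\end{cor}

For instance, none of these cohomologies separates McDuff's cohomologous but inequivalent symplectic forms \cite{Mc}.

\subsection{Hodge theory}
Ellipticity was not assumed in Theorem \ref{main}. A Hodge theory nevertheless follows from it. Let $M$ be compact, and choose a Riemannian metric on $M$ and a graded inner product on $K$. Put $d_\delta=d+\delta$, and let $\Om^k_K$ be the part of $\Om^*(M)\otimes K$ of total degree $k$. The subscript $N$ denotes the Neumann condition $i_\nu u=0$, where $\nu$ is the unit normal of $\pa M$. Let
$$\mathcal H^k_{N}=\{u\in\Om^k_{K,N}:\ d_\delta u=0,\ d_\delta^*u=0\}.$$

\begin{cor}[Hodge decomposition]
The spaces $\mathcal H^k_N$ are finite-dimensional, and there is an orthogonal decomposition
$$\Om^k_K=\mathcal H^k_N\oplus d_\delta\Om^{k-1}_K\oplus d_\delta^*\Om^{k+1}_{K,N}.$$
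In the situation of Theorem \ref{main}(a), $H_{A,B}(M,\om)\cong\mathcal H^0_N$.
\end{cor}

\begin{proof}
The operator $d+d^*$ with the Neumann condition is a self-adjoint elliptic boundary value problem \cite{Gi}. It remains one after adding the symmetric bundle map $\delta+\delta^*$. So each smooth $u$ can be written as $u_0+(d_\delta+d_\delta^*)v$. Here $u_0$ and $v$ are smooth and satisfy the Neumann condition, and $u_0$ lies in the finite-dimensional kernel.

Green's formula gives $(d_\delta a,b)=(a,d^*_\delta b)$ whenever $b$ satisfies the Neumann condition. Hence $d_\delta u_0$ is orthogonal to $d_\delta^*u_0$, and both vanish. The same formula shows that the three summands are orthogonal, and that a $d_\delta$-closed form has no component in the third.
\end{proof}

\subsection{Products}
The filtered complexes of \cite{TTY} carry natural products. We show that no such structure can depend on more than $[\om]$. A \emph{natural $A_\infty$-algebra} is a bounded natural complex $(E^\bullet,m_1)$ together with natural multidifferential operators $m_k$, $k\ge2$, satisfying the $A_\infty$ relations.

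\begin{thm}\label{products}
Suppose a natural $A_\infty$-algebra has finite-dimensional cohomology on one non-empty manifold. Then the $A_\infty$-algebras it assigns to two cohomologous symplectic forms on any $M$ are quasi-isomorphic.
\end{thm}

\begin{proof}
By Proposition \ref{dichotomy}, the cohomology $K$ of $\widehat E^\bullet$ is finite-dimensional. Each $m_k$ induces a continuous $\fg$-equivariant multilinear map on $\widehat E^\bullet$. Thus $\Om^*(M;\widehat E^\bullet)$ is an $A_\infty$-algebra, and the map of Lemma \ref{spencer} is a strict morphism.

Transfer this structure to $\Om^*(M)\otimes K$ along \eqref{hpl}, by the homotopy transfer theorem \cite{LV}. The maps $I$, $\Pi$ and $H$ are $\Om^*(M)$-linear, and the tree formulas again apply to cochains. The transferred structure is therefore $d+\gamma(\theta)$ for a Maurer--Cartan element $\theta\in C\widehat\otimes\fn$ independent of $M$. Here $\fn$ is the Lie algebra of those coderivations of the reduced tensor coalgebra on $K[1]$ whose linear part has negative degree.

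Filtered first by arity and then by degree, $\fn$ satisfies the hypotheses of Lemma \ref{lift}. Gauge transformations are $A_\infty$-isomorphisms, so we may assume that $\theta$ comes from $\tR$. Lemma \ref{homotopy} now gives an $A_\infty$-structure on $\Om^*(M\times[0,1])\otimes K$. Restriction to the two ends gives strict quasi-isomorphisms to the structures defined by $\om_0$ and $\om_1$.
\end{proof}

\section{Boundary value problems}

\subsection{Natural boundary complexes}
Each point of $\pa M$ has a Darboux chart in which $M$ is the half-space $\{y\ge0\}$. Let $G^\pa\subset G$ be the group of jets preserving this half-space. A \emph{natural boundary bundle} is a bundle on $\pa M$ associated with a finite-dimensional smooth representation of a finite jet quotient of $G^\pa$. A \emph{trace operator} is a differential operator followed by restriction to $\pa M$. Operators on $\pa M$ and trace operators are called natural if they commute with local symplectomorphisms of manifolds with boundary.

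\begin{definition}
A natural boundary complex consists of a bounded natural complex $(E^\bullet,D)$ on $M$, a bounded natural complex $(F^\bullet,D')$ on $\pa M$, and natural trace operators $T:\Gamma(E^k)\to\Gamma(F^k)$ with $TD=D'T$. Its cohomology $H^*_T(M,\om)$ is that of
$$\Gamma(M,E^k)\oplus\Gamma(\pa M,F^{k-1}),\qquad (u,v)\mapsto(Du,\,Tu-D'v).$$
\end{definition}

If $T$ is onto, $H^*_T$ is the cohomology of the subcomplex cut out by the boundary condition $Tu=0$. The Dirichlet condition and the conditions $D_+$ and $D_-$ of \cite{TW1} are all given by natural trace operators. The hypothesis of the following theorem holds for every elliptic problem of this type.

\begin{thm}\label{bdry}
Suppose that $H^*_T$ is finite-dimensional on $M_0=(\RR^{2n-1}/\mathbb Z^{2n-1})\times[0,1]$ with its standard form. Then it is finite-dimensional on every compact $M$. Moreover, let $\om_0$ and $\om_1=\om_0+d\beta$ be symplectic forms on a compact $M$ such that
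\begin{equation}\label{helicity}
\int_Y\beta\wedge\sum_{j=0}^{n-1}\om_0^j\wedge\om_1^{n-1-j}=0\qquad\text{for each component $Y$ of $\pa M$.}
\end{equation}
Then $H^*_T(M,\om_0)\cong H^*_T(M,\om_1)$. If $M$ and $\pa M$ are connected, \eqref{helicity} says that $\int_M\om_0^n=\int_M\om_1^n$.
\end{thm}

We first establish the boundary version of Proposition \ref{dichotomy}. Let $\widehat F$ denote the formal sections of $F$ along the hyperplane $\{y=0\}$ at $0$. It is a $(\fb,Sp')$-module.

\begin{lemma}\label{bfinite}
Under the hypothesis of Theorem \ref{bdry}, the cohomologies $K$ of $\widehat E^\bullet$ and $K'$ of $\widehat F^\bullet$ are finite-dimensional.
\end{lemma}

\begin{proof}
If case (ii) of Proposition \ref{dichotomy} held in some degree of $E^\bullet$, its sections $u$ would give infinitely many independent classes $(u,0)$ in $H^*_T(M_0)$. So $K$ is finite-dimensional. By Lemma \ref{spencer} and Proposition \ref{reduce}, $\Gamma(M_0,E^\bullet)$ has finite-dimensional cohomology. The long exact sequence shows that $\Gamma(\pa M_0,F^\bullet)$ does too.

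Each Fourier mode is a direct summand of the complexification of this last complex. Hence the Zariski closed set $Z'\subset\CC^{2n-1}$ where the full symbol sequence of $F^\bullet$ fails to be exact contains only finitely many points of $2\pi i\,\mathbb Z^{2n-1}$.

The maps $(x,z)\mapsto(cx+\ell(z),gz)$, with $c>0$, $\ell$ linear and $g\in Sp'$, extend to linear symplectomorphisms of the half-space. So $Z'$ is invariant under the complexification of this group. Its orbits on non-zero covectors are $\{\xi_x\ne0\}$ and, if $n>1$, $\{\xi_x=0,\ \xi_z\ne0\}$. Each contains infinitely many points of the lattice. Thus $Z'\subset\{0\}$, and $K'$ is finite-dimensional as in Proposition \ref{dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdry}]
\emph{Step 1: reduction to forms.}
The space $G^\pa/Sp'$ is a tower with contractible fibers. So the bundle of infinite jets of half-space charts has a reduction $P_\pa\to\pa M$ to $Sp'$. Choose a formal frame $P$ on $M$ that contains it. On $P_\pa$ the form $\vt$ takes values in $\fb$. It gives a homomorphism $\gamma_\pa:C_\pa\to\Om^*(\pa M)$ compatible with $\gamma$.

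By \eqref{bham}, every monomial in $\fb$ is obtained from monomials of $\fb$ of arbitrarily high degree by differentiating in $x$ and $z$. Hence $\fb$ acts trivially on $K'$. The proofs of Lemma \ref{spencer} and Proposition \ref{reduce} now apply to $F^\bullet$, with $(\fb,Sp')$ in place of $(\fg,Sp)$. We get twistings $\theta\in C\otimes\End K$ and $\theta'\in C_\pa\otimes\End K'$.

The trace induces a continuous map $\widehat E^\bullet\to\widehat F^\bullet$ of complexes of $(\fb,Sp')$-modules. If $\Pi'$ is the projection \eqref{hpl} for $F^\bullet$, then
$$\tau=\Pi'\,T\,I\in C_\pa\otimes\Hom(K,K')$$
is a chain map between the twisted complexes over $C_\pa$. So $H^*_T(M,\om)$ is the cohomology of the shifted cone of
\begin{equation}\label{cone}
\gamma_\pa(\tau):\bigl(\Om^*(M)\otimes K,\,d+\gamma(\theta)\bigr)\to\bigl(\Om^*(\pa M)\otimes K',\,d+\gamma_\pa(\theta')\bigr).
\end{equation}
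In particular it is finite-dimensional for compact $M$.

\emph{Step 2: lifting the coefficients.}
Let $S$ be obtained from $\tR$ by adjoining a generator $\sigma$ of degree $2n-1$ with $d\sigma=w^n$. Extend the map $\tR\to C\to C_\pa$ to $S$ by $\sigma\mapsto0$. In degrees at most $2n$ the cohomology of $S$ is $R/(w^n)$. By Proposition \ref{GF} and Lemma \ref{cells}, this map extends to a quasi-isomorphism $\tS\to C_\pa$, where $\tS$ is obtained from $S$ by adjoining generators of degree at least $2n$.

By Lemma \ref{lift}, after gauge transformations and the corresponding change of $\tau$, we may assume that $\theta$ comes from $\tR$ and $\theta'$ from $\tS$. The map of twisted complexes
$$\tS\otimes\Hom(K,K')\to C_\pa\otimes\Hom(K,K')$$
is a quasi-isomorphism. So $\tau$ is homotopic to the image of a chain map defined over $\tS$. Homotopic maps have isomorphic cones, and we may therefore assume that $\tau$ comes from $\tS$.

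With these fixed data, any compatible pair of homomorphisms from $\tR$ and $\tS$ to the forms on a manifold and on a submanifold defines a cone as in \eqref{cone}. For $(M,\om_j)$ the pair $(\varphi_j,\psi_j)$ sends $w$ to $\om_j$, the $p_i$ to Pontryagin forms, and $\sigma$ to zero. It sends all other generators to zero for reasons of degree.

\emph{Step 3: the homotopy.}
Lemma \ref{homotopy} gives $\Phi:\tR\to\Om^*(M\times[0,1])$ joining $\varphi_0$ to $\varphi_1$, with
$$\Phi(w)=\om_t+dt\wedge\beta,\qquad \om_t=(1-t)\om_0+t\om_1.$$
The forms $\om_t$ may be degenerate, which does not matter here. On $Y\times[0,1]$ we have $\Phi(w)^n=n\,dt\wedge\beta\wedge\om_t^{n-1}$. Up to sign, the integral of this top-degree form is the left side of \eqref{helicity}, so it vanishes. Therefore $\Phi(w)^n=ds$ on $\pa M\times[0,1]$, for a form $s$ whose pullbacks to both ends are zero.

Define $\Psi:\tS\to\Om^*(\pa M\times[0,1])$ by restricting $\Phi$, sending $\sigma$ to $s$, and sending the remaining generators to zero. The differentials of those generators have degree at least $2n+1$, which exceeds the dimension. So $\Psi$ is a homomorphism, and it restricts to $\psi_j$ at $t=j$. Restriction to the ends maps the cone defined by $(\Phi,\Psi)$ quasi-isomorphically to the cones for $\om_0$ and $\om_1$.

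The last assertion of the theorem is Stokes' formula.
\end{proof}

\begin{cor}
Under the hypothesis of Theorem \ref{bdry}, $H^*_T$ is the same for all smoothly embedded closed $2n$-balls in $\RR^{2n}$ of a given volume. In particular, it does not distinguish a round ball from an ellipsoid of equal volume.
\end{cor}

\subsection{The volume can be detected}
The relative primitive cohomologies of \cite{TW2} depend only on $[\om]$. For general boundary problems, condition \eqref{helicity} is needed.

\begin{prop}
Let $n\ge2$ and normalize the Fubini--Study form by $\int_{\CC P^n}\om^n=1$. Let $M_v$ be the complement of a standard open ball $B$ with $\int_B\om^n=v\in(0,1)$. There is a natural boundary complex, with finite-dimensional cohomology on all compact manifolds, such that $H^0_T(M_v)=\RR$ for $v=\frac12$ and $H^0_T(M_v)=0$ otherwise.
\end{prop}

Note that the manifolds $M_v$ are diffeomorphic by maps preserving $[\om]$.

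\begin{proof}
Take $\Gamma(E)=\Om^*(M)\otimes\langle e,f\rangle$ and $\Gamma(F)=\Om^*(\pa M)\otimes\langle e',f'\rangle$, where $\deg e=0$, $\deg e'=-2$ and $\deg f=\deg f'=1-2n$. Put
\begin{align*}
D(\alpha e+\eta f)&=d\alpha\,e+(d\eta+(-1)^{\deg\alpha}\om^n\wedge\alpha)f,\\
D'(\lambda e'+\mu f')&=d\lambda\,e'+(d\mu-(-1)^{\deg\lambda}\om^{n-1}\wedge\lambda)f',\\
T(\alpha e+\eta f)&=(\om\wedge\alpha)|_{\pa M}\,e'+\eta|_{\pa M}\,f'.
\end{align*}
Then $TD=D'T$, because $\om^n$ pulls back to zero on $\pa M$. Both complexes are twisted de Rham complexes, which gives the finiteness.

A cocycle of degree zero on $M_v$ consists of a constant $\alpha$ and forms $\eta,\lambda,\mu$ of degrees $2n-1$, $1$, $2n-2$ with
$$d\eta=-\alpha\,\om^n,\qquad d\lambda=\alpha\,\om|_{\pa M_v},\qquad \eta|_{\pa M_v}=d\mu+\om^{n-1}\wedge\lambda.$$
The middle equation is solvable on the sphere $\pa M_v$, uniquely up to an exact form. Stokes' formula on $B$ gives $\int_{\pa M_v}\om^{n-1}\wedge\lambda=-\alpha v$. So the other two equations are solvable exactly when $\alpha(1-v)=\alpha v$.

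Coboundaries have $\alpha=0$. Conversely, a cocycle with $\alpha=0$ is a coboundary, since $H^1(\pa M_v)=0$ and $H^{2n-1}(M_v,\pa M_v)=0$.
\end{proof}

\section{Discussion}

The right side of \eqref{answer} is defined for any class in $H^2(M;\RR)$, whether or not it contains a symplectic form. Non-degeneracy is thus needed to write down operators such as $\pa_\pm$, but it leaves no trace in any finite-dimensional natural cohomology. The relation between primitive cohomology and Lefschetz maps in \cite{TTY,TW2} is one instance of this general fact.

The results also show where finer invariants must be sought. Suppose that the kernel of a symplectic Laplacian represents a natural cohomology. Then it cannot separate cohomologous forms, and on a ball with natural local boundary conditions it cannot detect a capacity or the dynamics of the characteristic foliation. We make no claim about the non-zero spectrum, which depends on a compatible metric, or about the non-local boundary conditions suggested at the end of \cite{TW1}. Bundles of infinite rank, such as symplectic spinors, and nonlinear equations also lie outside our hypotheses.

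\appendix

\section{Hamiltonian vector fields in low degrees}

We prove Proposition \ref{GF}. Gelfand, Kalinin and Fuks \cite{GKF} computed the part of $H^*(C)$ of non-positive weight, and Guillemin and Shnider \cite{GS} obtained stable results. A related statement on integrals of invariants of symplectic connections is due to Tamarkin \cite{Ta}. We need all weights, a precise range of degrees, and the subalgebra $\fb$, so we give a direct argument with the Weil algebra.

\begin{proof}[Proof of Proposition \ref{GF}]
We treat both cases together and keep the constant Hamiltonians. In the first case let $\fq=\RR[[x,y,z]]$, $\fh=\RR\oplus\fsp$ and $m=n$. In the second let $\fq$ be the Lie algebra \eqref{bham}, $\fh=\RR\oplus\fsp'$ and $m=n-1$. Duals are continuous duals. The relative Weil algebra is
$$W=\bigl(\Lambda(\fq/\fh)^*\otimes\Sym\fq^*\bigr)^{\fh},$$
with the symmetric generators in degree two. Let $J$ be the ideal of elements of positive symmetric degree. Then $W/J$ is $C$ in the first case and $C_\pa$ in the second.

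We recall Cartan's computation of $H^*(W)$. The monomials give an $\fh$-invariant complement to $\fh$ in $\fq$. Accordingly the universal connection splits into an $\fh$-connection, with curvature $\Theta$ and covariant derivative $\nabla$, and a remainder $\mu$. The algebra $W$ consists of the invariant polynomials in $\Theta$, $\mu$ and $\nabla\mu$. Consider the derivation that sends $\nabla\mu$ to $\mu$ and kills $\mu$ and $\Theta$. Its graded commutator with the differential counts the factors $\mu$ and $\nabla\mu$. Hence
$$H^*(W)=(\Sym\fh^*)^{\fh}=\RR[w,p_1,\dots,p_m].$$
This identification is given by restriction from $\fq$ to $\fh$, so it is compatible with restriction from the first case to the second. The generators map to the classes of the same names in $W/J$.

We claim that
\begin{equation}\label{ideal}
H^k(J)=0\ \text{ for }k\le2m+1,\qquad \dim H^{2m+2}(J)\le1.
\end{equation}
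Let $L$ be the space of linear Hamiltonians in $\fq$. It acts as an abelian Lie algebra of translations. Let $L_0\subset L$ consist of all translations in the first case and of the $z$-translations in the second, so that $\dim L_0=2m$.

Filter $J$ by the symmetric degree $q\ge1$, and then by the Hochschild--Serre filtration of the subalgebra $\fh+L$. These filtrations are finite in each degree. The graded pieces are the Koszul complexes
$$C^*\bigl(L;\ \Lambda^j(\fq/(\fh+L))^*\otimes\Sym^q\fq^*\bigr)^{\fh},$$
with degrees raised by $j+2q$. Taking invariants is exact here, as all modules are semisimple over $\fh$.

The module $\fq^*$ is free over the enveloping algebra $\Sym L_0$. The tensor product over $\RR$ of a free module with any module is free, and $\Sym^q\fq^*$ is a direct summand of $(\fq^*)^{\otimes q}$. So the coefficient module above is projective over $\Sym L_0$. Its $L_0$-cohomology vanishes below degree $2m$, and hence so does its $L$-cohomology. Thus the graded piece contributes only in degrees at least $2m+j+2q\ge2m+2$.

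In degree $2m+2$ only $j=0$, $q=1$ contributes, and it gives a subspace of $H^{2m}(L;\fq^*)$. In the first case $\fq^*=\Sym L$, and this group is $\RR$. In the second, \eqref{bham} splits $\fq^*$ into a free $\Sym L$-module and a copy of $\Sym L_0$ on which $\pa_x$ acts by zero. The free summand has cohomology only in degree $2m+1$, and the other gives $\RR$ in degree $2m$. This proves \eqref{ideal}.

It follows that $H^k(W)\cong H^k(W/J)$ for $k\le2m$. Since $H^{2m+1}(W)=0$, we also have an exact sequence
$$0\to H^{2m+1}(W/J)\to H^{2m+2}(J)\to H^{2m+2}(W)\to H^{2m+2}(W/J).$$
The kernel of the last map contains the non-zero class $w^{m+1}$. By \eqref{ideal} it is spanned by this class, and $H^{2m+1}(W/J)=0$. Therefore
$$\RR[w,p_1,\dots,p_m]/(w^{m+1})\to W/J$$
is a $(2m+1)$-equivalence. For $m=n$ this is the first assertion. For $m=n-1$ it is the second, because $p_n$ has degree greater than $2n$.
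\end{proof}

\end{document}
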